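\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{imported}[theorem]{Imported Theorem}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem \ref{#1} Restated.}\itshape}{\par\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\npp}{n_{\mathrm{pp}}}
\newcommand{\nth}{n_{\mathrm{th}}}

\title{Logarithmically Many Warm Qubits are Enough for Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many qubits of polarization $\eta\ll1$ are needed before a unitary
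can entangle them. This question arose for NMR quantum computers in 1999, and the
published bounds, $\Omega(\log\frac1\eta)$ and $O(\frac1\eta)$, are exponentially
far apart. We show that the answer is $\Theta(\log\frac1\eta)$, both for
pseudo-pure states and for thermal states. For thermal states we also find the
leading constant: the answer is $(2+o(1))\log_3\frac1\eta$. At room temperature,
$23$ spins suffice, where the previous bound was about $22{,}000$.

The pseudo-pure case asks for the largest $\eps_n$ such that
$(1-\eps_n)I/2^n+\eps_n\rho$ is fully separable for all $n$-qubit states $\rho$.
The exponential rate of $1/\eps_n$ was known to lie between $2$ and
$\sqrt6\approx2.449$. We show that neither endpoint is correct: the rate lies
between $\sqrt{3+\sqrt5}\approx2.288$ and $(100/3)^{1/4}\approx2.403$. We do not
determine it exactly, but for a Haar-random pure state we show that it is
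$\sqrt5$. Parts of our proofs resemble the analysis of trace estimation with
Kronecker-structured vectors.
\end{abstract}

\section{Introduction}

A basic question about a noisy quantum device is whether it can produce any
entanglement at all. The question is hardest for weakly polarized qubits, such as
the nuclear spins used in liquid-state NMR. With $D=2^n$, their \emph{thermal
state} is the $D\times D$ matrix
\[
 \tau_{n,\eta}=\diag\big(\tfrac{1+\eta}2,\tfrac{1-\eta}2\big)^{\otimes n}.
\]
A typical room-temperature value is $\eta_0=3.746\times10^{-5}$ \cite{GB05}.
A state is \emph{separable} if it is a mixture of Kronecker products of $n$
single-qubit states, and \emph{entangled} otherwise. It is \emph{entanglable} if
$U\rho U^*$ is entangled for some unitary $U$. Let $\nth(\eta)$ be the least $n$
for which $\tau_{n,\eta}$ is entanglable.

Most NMR algorithms first average $\tau_{n,\eta}$ over the unitaries that fix its
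most likely eigenvector. Any later unitary then produces a \emph{pseudo-pure state}
\[
 \rho_\eps=(1-\eps)\frac ID+\eps\,\psi\psi^*
 \qquad\text{with}\qquad
 \eps=\eps(n,\eta):=\frac{(1+\eta)^n-1}{2^n-1}\approx\frac{n\eta}{2^n}.
\]
For a unit vector $\psi$, let $\eps(\psi)$ be the largest $\eps\le1$ for which
$\rho_\eps$ is separable, and let $\eps_n=\min_\psi\eps(\psi)$. By convexity,
allowing mixed states in place of $\psi\psi^*$ does not change $\eps_n$. Let
$\npp(\eta)$ be the least $n$ with $\eps(n,\eta)>\eps_n$. Notice that $\npp$ is
very sensitive to $\eps_n$. If $\eps_n$ has order $2^{-n}$, then about $1/\eta$
qubits are needed. If $\eps_n$ is exponentially smaller, then $O(\log\frac1\eta)$
qubits suffice.

In this paper, we decide between these two possibilities. Our arguments have a parallel in
randomized linear algebra. \cite{MA23} estimate the trace of a matrix $A$ from
quadratic forms $\phi^*A\phi$ with $\phi=\phi_1\otimes\cdots\otimes\phi_n$. They
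write the second moment of such a form exactly, as a sum over the partial traces
of $A$, and they bound it for PSD matrices by removing one Kronecker factor at a
time. An entanglement witness is a matrix for which all of these forms are
nonnegative, so both steps have an analogue here. The exact formula identifies large
matrices that look small to Kronecker vectors, and these make strong witnesses.
The factor-by-factor argument needs only nonnegativity on Kronecker vectors, so it
limits how strong a witness can be.

\subsection{Prior Work}

The study of $\eps_n$ was begun by \cite{BCJ99}, who proved
$\eps_n\ge1/(1+2^{2n-1})$ and concluded that the NMR experiments of the time
involved no entanglement. The best lower bounds come from Frobenius-norm balls of
separable states \cite{GB02,GB03,GB05}, and give $\eps_n=\Omega(6^{-n/2})$. The
radius of that ball has the right order \cite{AS06,Hil07}, so enlarging it cannot
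improve the exponent. For two parties, the largest separable balls in all Schatten
$p$-norms with $p\ge2$ are known \cite{Li26}. Our $\eps_n$ is instead a
multipartite trace-norm quantity.

In the other direction, the GHZ state has $\eps(\psi)=1/(1+2^{n-1})$
\cite{DC00,PR00}, which gives $\npp\le(\ln3+o(1))/\eta$. We know of no upper bound
on $\eps_n$ with a better exponent. \cite{AS06} discuss $\eps_n$ and remark that
their volume estimates give a weaker bound. There is a barrier here: by
\cite{VT99}, every $\rho_\eps$ with $\eps\le1/(1+2^{n-1})$ is separable across
each individual bipartition. No criterion that looks at one cut at a time,
including the partial transpose test, can beat the GHZ bound.

The problem of locating $\nth$ is studied by \cite{YBC05}. Their best upper bound
is $O(1/\eta)$, or about $22{,}000$ spins at room temperature, while the ball of
\cite{GB05} gives a logarithmic lower bound. Aligning the thermal spectrum with
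the swap operator, the extremal example in \cite{GB02}, is a simpler route than
ours to some logarithmic upper bound, though we have not seen this recorded. That
route cannot give the right constant, since the bipartite ball of \cite{GB02} rules
out entanglement across a cut until $n\approx2\log_2\frac1\eta$.

We borrow several techniques. Nets of product states, and the role of matrices
with vanishing partial traces, come from \cite{AS06}. Building a test from the
Pauli coefficients of a random state follows the construction of XOR games in
\cite{BV13}. Our induction on Hilbert-space norms also descends from \cite{GB05}.
The new ingredients are the pair of oppositely biased random vectors in
Section~\ref{sec:entangled} and the two-copy induction in
Section~\ref{sec:separable}.

\subsection{Our Contributions}

Our main result closes the exponential gap for both kinds of states.
Table~\ref{tab:rates} compares our bounds with the earlier ones.

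\begin{theorem}\label{thm:count}
As $\eta\to0$, we have $\nth(\eta)=2\log_3\frac1\eta+O(\log\log\frac1\eta)$. For all
sufficiently small $\eta$, we have
$5.44\ln\frac1\eta\le\npp(\eta)\le7.43\ln\frac1\eta$. Moreover,
$17\le\nth(\eta_0)\le23$ and $\npp(\eta_0)\le116$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{@{}lcccc@{}}\toprule
 &\multicolumn{2}{c}{Earlier bounds}&\multicolumn{2}{c}{With this paper}\\
 \cmidrule(lr){2-3}\cmidrule(lr){4-5}
 Quantity&Lower&Upper&Lower&Upper\\\midrule
 $\eps_n^{-1/n}$&$2$&$2.449$&$2.288$&$2.403$\\
 $\eps(\psi)^{-1/n}$, random $\psi$&$2$&$2.449$&$\sqrt5$&$\sqrt5$\\
 $\npp(\eta)$&$4.93\ln\frac1\eta$&$O(\frac1\eta)$&$5.44\ln\frac1\eta$&$7.43\ln\frac1\eta$\\[2pt]
 $\nth(\eta)$&$2\log_3\frac1\eta$&$O(\frac1\eta)$&$2\log_3\frac1\eta$&$2\log_3\frac1\eta$\\
 \bottomrule
\end{tabular}
\caption{Leading-order bounds as $n\to\infty$ or $\eta\to0$. The rows correspond to
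Theorems~\ref{thm:entangled} and \ref{thm:separable}, Theorem~\ref{thm:haar}, and
the two parts of Theorem~\ref{thm:count}.}
\label{tab:rates}
\end{table}

We prove Theorem~\ref{thm:count} in Section~\ref{sec:count}. Its pseudo-pure part
rests on pure states that tolerate exponentially more noise than the GHZ state.

\begin{theorem}\label{thm:entangled}
Let $\nu=\sqrt{3+\sqrt5}$. Then $\eps_n\le66\,n\ln(1+2\sqrt n)\,\nu^{-n}$ for all $n$.
\end{theorem}

We prove Theorem~\ref{thm:entangled} in Section~\ref{sec:entangled}. By the barrier
above, the resulting entangled states are separable across every bipartition once
$n$ is large. They are not rare, since almost every pure state beats the GHZ state.

\begin{theorem}\label{thm:haar}
There are constants $c,C>0$ such that, for $n\ge2$ and Haar-random $\psi\in\C^D$,
with probability at least $0.99$ we have
$\frac{c}{\sqrt n}\,5^{-n/2}\le\eps(\psi)\le C\sqrt{n\ln n}\;5^{-n/2}$.
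\end{theorem}

We prove Theorem~\ref{thm:haar} in Section~\ref{sec:haar}. One might now guess that
the worst pure state matches the bound $6^{-n/2}$ from the Frobenius ball. It does
not.

\begin{theorem}\label{thm:separable}
If $W$ is Hermitian and $\phi^*W\phi\ge0$ for all product vectors $\phi$, then
$\tr(W^4)\le(\frac{25}{12})^n(\tr W)^4$. Consequently,
$\eps_n\ge1/(1+(\frac{100}3)^{n/4})$.
\end{theorem}

We prove Theorem~\ref{thm:separable} in Section~\ref{sec:separable}. Lastly, the
thermal bound is a special case of a statement about all spectra, which we prove in
Section~\ref{sec:spectrum}.

\begin{theorem}\label{thm:spectrum}
There is a constant $C$ such that, for $n\ge2$, every $n$-qubit state with
$\|\rho-I/D\|_1\ge C\sqrt{n\ln n}\;3^{-n/2}$ is entanglable.
\end{theorem}

Two limitations should be clear. Theorems~\ref{thm:entangled} and
\ref{thm:separable} do not meet, so the exact exponential rate of $\eps_n$, and with
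it the leading constant of $\npp$, remain open. Also, our entangling unitaries come
from probabilistic arguments, and we make no claim that they have small circuits.

\section{Preliminaries}

We write $A^*$ for the conjugate transpose, and $\|A\|_1$, $\|A\|_F$, $\|A\|_\op$ for
the trace, Frobenius and operator norms. Let $\sigma_0=I$, and let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $\mu\in\{0,1,2,3\}^n$, let
$\sigma_\mu=\otimes_j\sigma_{\mu_j}$, and let $|\mu|$ count the nonzero entries of
$\mu$. For $x$ in the unit sphere $S^2\subset\R^3$, let $\hat x=(1,x)\in\R^4$. A
product unit vector $\phi$ has Bloch vectors $x_1,\dots,x_n\in S^2$, defined by
$\phi\phi^*=\otimes_j\frac12(I+x_j\cdot\sigma)$, and
\begin{equation}\label{eq:bloch}
 \phi^*\sigma_\mu\phi=\prod_{j=1}^n(\hat x_j)_{\mu_j}.
\end{equation}

\subsection{Kronecker Quadratic Forms and Witnesses}

Let $\|A\|_\otimes$ be the maximum of $|\phi^*A\phi|$ over product unit vectors. This
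is a norm, since the matrices $\phi\phi^*$ span all matrices. If $H$ is Hermitian and
$\tr(H\rho)>\|H\|_\otimes$, then $\rho$ is entangled.

Call a Hermitian $W$ \emph{block-positive} if $\phi^*W\phi\ge0$ for all product
$\phi$. A nonzero block-positive $W$ has positive trace, since $\tr(W)/D$ is the
average of $\phi^*W\phi$. By hyperplane separation, every entangled $\rho$ has a
block-positive $W$ with $\tr W=1$ and $\tr(W\rho)<0$.

The following is the complex-sphere form of the second-moment formula of
\cite{MA23}; see also \cite{LW13}. Here $\tr_S$ traces out the qubits in $S$.

\begin{lemma}\label{lem:moment}
Let $A=\sum_\mu a_\mu\sigma_\mu$ be Hermitian, and let $\phi$ have independent
uniform Bloch vectors. Then
\[
 \E(\phi^*A\phi)^2=\sum_\mu3^{-|\mu|}a_\mu^2=6^{-n}\sum_{S\subseteq[n]}\|\tr_SA\|_F^2.
\]
\end{lemma}
\begin{proof}
The first equality follows from \eqref{eq:bloch} and
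$\E\,\hat x\hat x^\top=\diag(1,\frac13,\frac13,\frac13)$. Next, $\|\tr_SA\|_F^2$ is
$2^{n+|S|}$ times the sum of $a_\mu^2$ over those $\mu$ that vanish on $S$. Summing
over $S$ gives $a_\mu^2$ the coefficient $2^n3^{n-|\mu|}$.
\end{proof}

Thus Kronecker vectors discount $\sigma_\mu$ by $3^{-|\mu|}$. Each of our witnesses
places its mass where this discount is large. To pass from moments to maxima, we
use a net, as in \cite{AS06}.

\begin{lemma}\label{lem:net}
For $\delta\in(0,1]$, there is a set $\mathcal N$ of at most $(1+2/\delta)^{3n}$ product
unit vectors such that every complex matrix $A$ has
$\|A\|_\otimes\le(1-\delta^2/2)^{-n}\max_{\phi\in\mathcal N}|\phi^*A\phi|$. For
$\delta=n^{-1/2}$, the prefactor is at most $2$.
\end{lemma}
\begin{proof}
Take a $\delta$-net of $S^2$ with at most $(1+2/\delta)^3$ points, and let
$\mathcal N$ consist of the product vectors whose Bloch vectors lie in it. The
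support function of the net is at least $r=1-\delta^2/2$ in each direction, so its
convex hull contains $rS^2$. Since
\[
 (1,x)=\tfrac12(1+\tfrac1r)\,(1,rx)+\tfrac12(1-\tfrac1r)\,(1,-rx),
\]
each $\hat x$ is a combination of points $\hat y$, with $y$ in the net, whose
coefficients have absolute sum at most $1/r$. The bound follows because
$\phi^*A\phi$ is multilinear in $\hat x_1,\dots,\hat x_n$. Finally,
$(1-\frac1{2n})^n\ge\frac12$.
\end{proof}

\subsection{Imported Results}

\begin{imported}[\cite{GB05}]\label{imp:ball}
If $n\ge2$, and $\Delta$ is Hermitian with $\|\Delta\|_F\le(2/3)^{n/2-1}$, then
$I+\Delta$ is a nonnegative combination of product states.
\end{imported}

\begin{imported}[Bonami's inequality; see \cite{OD14}, Chapter 9]\label{imp:bonami}
If $f$ is a homogeneous multilinear quadratic in independent random signs and
$L\ge2$, then $(\E|f|^L)^{1/L}\le(L-1)(\E|f|^2)^{1/2}$.
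\end{imported}

\noindent Complex coefficients are allowed here, since the noise operator $T$ in
its proof satisfies $|Tf|\le T|f|$.

\begin{imported}[Hanson--Wright; see \cite{RV13}]\label{imp:hw}
There is a constant $C$ such that, for a standard complex Gaussian vector $g$,
Hermitian $B$, and $t\ge1$, we have
$|g^*Bg-\tr B|\le C(\sqrt t\,\|B\|_F+t\|B\|_\op)$ with probability at least $1-2e^{-t}$.
\end{imported}

\begin{imported}[Markov--Luk\'acs; see \cite{Sze75}, Section 1.21]\label{imp:sos}
A real polynomial of degree at most $4$ that is nonnegative on $[0,1]$ is a sum of
terms $f(y)^2$ and $y(1-y)h(y)^2$, with $\deg f\le2$ and $\deg h\le1$.
\end{imported}

\section{Pure States that Outlast the GHZ State}\label{sec:entangled}

We want a matrix with large operator norm and small $\|\cdot\|_\otimes$ norm. We
start from a random rank-one matrix $uv^*$ and reweight its Pauli coefficients. It
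helps to bias the qubits of $u$ and $v$ in opposite directions, since this moves
mass away from the factor $\sigma_0$, which Lemma~\ref{lem:moment} does not discount.

\begin{restated}{thm:entangled}
Let $\nu=\sqrt{3+\sqrt5}$. Then $\eps_n\le66\,n\ln(1+2\sqrt n)\,\nu^{-n}$ for all $n$.
\end{restated}
\begin{proof}
Let $\theta=1/\sqrt5$, $p=\frac12(1+\sqrt\theta)$ and $q=1-p$. Take independent
uniform $g,h\in\{\pm1\}^D$, and define the unit vectors
\[
 u=\diag(\sqrt p,\sqrt q)^{\otimes n}g,\qquad v=\diag(\sqrt q,\sqrt p)^{\otimes n}h.
\]
For any matrix $G$, we have $\E|v^*Gu|^2=\sum_{i,j}v_i^2u_j^2|G_{ij}|^2$, and this sum
factorizes when $G$ is a Kronecker product. A single factor
$\sum_mc_m\sigma_m$ with real $c_m$ contributes
$2pq(c_0^2+c_3^2)+(p^2+q^2)(c_1^2+c_2^2)$. Hence, for real $c_{jm}$,
\begin{equation}\label{eq:factor}
 \E\Big|v^*\Big(\bigotimes_{j=1}^n\sum_{m=0}^3c_{jm}\sigma_m\Big)u\Big|^2
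 =\prod_{j=1}^n\sum_{m=0}^3k_mc_{jm}^2,
 \qquad k_0=k_3=\frac{1-\theta}2,\quad k_1=k_2=\frac{1+\theta}2.
\end{equation}
Let $R=\sqrt{k_1}+\sqrt{k_2}+\sqrt{k_3}$. Then
$k_0+R^2=3+\theta+2\sqrt{1-\theta^2}=\nu^2$. Choose the weights $y_0=1/\nu$ and
$y_i=R/(\nu\sqrt{k_i})$ for $i=1,2,3$. They satisfy
\begin{equation}\label{eq:weights}
 \sum_{m=0}^3k_my_m=\nu
 \qquad\text{and}\qquad
 \sum_{m=0}^3k_my_m^2\hat x_m^2=\frac{k_0+R^2}{\nu^2}=1\quad\text{for all }x\in S^2.
\end{equation}
Writing $y_\mu=\prod_jy_{\mu_j}$, we define
\[
 A=\sum_\mu y_\mu\,(v^*\sigma_\mu u)\,\sigma_\mu.
\]
First, $u^*Av=\sum_\mu y_\mu|v^*\sigma_\mu u|^2$. By \eqref{eq:factor} and
\eqref{eq:weights}, this has mean $\nu^n$, so $\E\|A\|_\op\ge\nu^n$. Second, by
\eqref{eq:bloch}, any fixed product unit vector has
\[
 \phi^*A\phi=v^*\Big(\bigotimes_{j=1}^n\sum_{m=0}^3y_m(\hat x_j)_m\sigma_m\Big)u.
\]
This is bilinear in $g$ and $h$, and it has second moment $1$ by \eqref{eq:factor}
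and \eqref{eq:weights}. Let $L=3n\ln(1+2\sqrt n)$, and take $\delta=n^{-1/2}$ in
Lemma~\ref{lem:net}, so that $|\mathcal N|\le e^L$. Imported
Theorem~\ref{imp:bonami} gives
\[
 \E\|A\|_\otimes\le2\Big(\sum_{\phi\in\mathcal N}\E|\phi^*A\phi|^L\Big)^{1/L}
 \le2e(L-1)<2eL.
\]
So some outcome has $\|A\|_\op>\frac{\nu^n}{2eL}\|A\|_\otimes$. Fix it.

Write $A=H_1+iH_2$ with $H_1,H_2$ Hermitian. Both have $\|\cdot\|_\otimes$ norm at most
$\|A\|_\otimes$, and one has operator norm at least $\frac12\|A\|_\op$. After
rescaling and possibly changing its sign, we get a Hermitian $H$ with
$\|H\|_\otimes\le1$ and a unit eigenvector $\psi$ of eigenvalue $\lambda>\nu^n/(4eL)$.
The diagonal entries of $H$ are at least $-1$, so $\tr(H\rho_\eps)\ge\eps\lambda-1$.
Thus $\rho_\eps$ is entangled whenever $8eL\nu^{-n}\le\eps\le1$. Since $\eps_n\le1$
and $24e<66$, the theorem follows.
\end{proof}

\subsection{The Threshold of a Random Pure State}\label{sec:haar}

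For a random state, the best weights are the reciprocals $3^{|\mu|}$ of the discounts
in Lemma~\ref{lem:moment}. The same weights give the decomposition into product
states used by \cite{BCJ99}, which is why the two bounds below match.

\begin{restated}{thm:haar}
There are constants $c,C>0$ such that, for $n\ge2$ and Haar-random $\psi\in\C^D$,
with probability at least $0.99$ we have
$\frac{c}{\sqrt n}\,5^{-n/2}\le\eps(\psi)\le C\sqrt{n\ln n}\;5^{-n/2}$.
\end{restated}
\begin{proof}
Since $0<\eps_n\le\eps(\psi)\le1$, we may assume that $n$ is large. Write
$\psi=g/\|g\|$ for a standard complex Gaussian $g$. With probability $1-o(1)$, we have
$D/2\le\|g\|^2\le2D$. For $x=(x_1,\dots,x_n)$, let
$G_x=\otimes_j(I+3x_j\cdot\sigma)$. Each factor has eigenvalues $4$ and $-2$, so
$\tr G_x=2^n$, $\|G_x\|_F=20^{n/2}$ and $\|G_x\|_\op=16^{n/2}$.

\emph{Lower bound.} Let each $x_j$ be uniform on $\{\pm e_1,\pm e_2,\pm e_3\}$, and
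let $\phi_x$ be the corresponding product vector. Every matrix $A$ satisfies
$A=\E_x[\tr(AG_x)\,\phi_x\phi_x^*]$, as one checks on Pauli matrices. Hence
\[
 \rho_\eps=\E_x\big[(1-\eps+\eps\,\psi^*G_x\psi)\,\phi_x\phi_x^*\big].
\]
By Imported Theorem~\ref{imp:hw} with $t=2n$ and a union bound over the $6^n$
choices of $x$, with probability $1-o(1)$ we have $|\psi^*G_x\psi|=O(\sqrt n\,5^{n/2})$
for all $x$. All coefficients are then nonnegative for $\eps\le c\,5^{-n/2}/\sqrt n$.

\emph{Upper bound.} Let $H=\sum_\mu3^{|\mu|}(g^*\sigma_\mu g)\sigma_\mu$. By
\eqref{eq:bloch}, a product vector with Bloch vectors $x$ has $\phi^*H\phi=g^*G_xg$.
Lemma~\ref{lem:net} and Imported Theorem~\ref{imp:hw} with $t=O(n\ln n)$ give
$\|H\|_\otimes=O(\sqrt{n\ln n}\,20^{n/2})$ with probability $1-o(1)$.

Next, $\psi^*H\psi=Z/\|g\|^2$, where $Z=\sum_\mu3^{|\mu|}(g^*\sigma_\mu g)^2$. Each
$g^*\sigma_\mu g$ is a sum or difference of two independent $\mathrm{Gamma}(D/2)$
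variables, so its density is $O(D^{-1/2})$. Thus, for a small constant $a>0$, each
event $(g^*\sigma_\mu g)^2<aD$ has probability at most $0.001$. The weights $3^{|\mu|}$
sum to $10^n$. By Markov's inequality, with probability at least $0.998$, these
events hold for at most half of the total weight, and then $Z\ge\frac a2\,20^n$.
Since $\tr H\ge0$, we get $\tr(H\rho_\eps)\ge\eps\frac a4\,10^n$. This exceeds
$\|H\|_\otimes$ once $\eps\ge C\sqrt{n\ln n}\,5^{-n/2}$.
\end{proof}

\section{A Fourth-Moment Bound for All Witnesses}\label{sec:separable}

The Frobenius ball controls $\|W\|_\op$ through $\tr(W^2)$. We use $\tr(W^4)$
instead, which is a quadratic form in $W\otimes W$. We first dominate this form by a
positive definite one, and then bound the latter one qubit at a time.

\subsection{Dominating the Fourth Moment}

Let $B=(B_{\alpha\beta})_{\alpha,\beta=0}^3$ be an array of scalars or of vectors in a
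Hilbert space. For $i,j\in\{1,2,3\}$, and with $(i,j,k)$ cyclic in the definition of
$c_k$, let
\begin{gather*}
 t=\tfrac13(B_{11}+B_{22}+B_{33}),\qquad s_i=\tfrac12(B_{i0}+B_{0i}),\qquad
 a_i=\tfrac12(B_{i0}-B_{0i}),\\
 c_k=\tfrac12(B_{ij}-B_{ji}),\qquad Q_{ij}=\tfrac12(B_{ij}+B_{ji})-t\,\delta_{ij}.
\end{gather*}
For an array, $|\cdot|^2$ denotes the sum of the squared norms of its entries. With
$(m_0,m_1,m_2,m_3)=(2,1,1,1)$, define the quadratic forms
\begin{align*}
 N_1(B)&=\textstyle\sum_{\alpha,\beta}m_\alpha m_\beta|B_{\alpha\beta}|^2
   =4|B_{00}|^2+3|t|^2+4|s|^2+4|a|^2+2|c|^2+|Q|^2,\\
 N_2(B)&=\tfrac34|B_{00}-t|^2+\tfrac{16}5|a|^2+|Q|^2,
\end{align*}
and $N=\frac59N_1+\frac49N_2$. We identify $N$ with a real positive definite
$16\times16$ matrix. A Hermitian $W$ has the coefficient tensor
$w\in(\R^4)^{\otimes n}$ with entries $w_\mu=\tr(W\sigma_\mu)$. For two such tensors, we
view $w\otimes w'$ as a vector in $(\R^4\otimes\R^4)^{\otimes n}$ by pairing the two
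indices of each qubit.

\begin{lemma}\label{lem:dominate}
Every Hermitian $W$ has
$\tr(W^4)\le4^{-n}\langle w\otimes w,N^{\otimes n}(w\otimes w)\rangle$.
\end{lemma}
\begin{proof}
Expanding $W=2^{-n}\sum_\mu w_\mu\sigma_\mu$ gives
$\tr(W^4)=4^{-n}\langle w\otimes w,M^{\otimes n}(w\otimes w)\rangle$, where
\[
 M_{(\alpha,\beta),(\gamma,\delta)}=\tfrac14\tr(\sigma_\alpha\sigma_\gamma\sigma_\beta\sigma_\delta).
\]
It suffices to show $-N\preceq M\preceq N$ on $\C^{16}$. Indeed, then
$N^{-1/2}MN^{-1/2}$ and all of its Kronecker powers are contractions.

Let $F$ be the two-qubit swap. In the orthonormal basis
$\frac12\sigma_\alpha\otimes\sigma_\beta$, the matrix $M$ represents the self-adjoint map
$X\mapsto XF$. Write $X=\frac12\sum B_{\alpha\beta}\,\sigma_\alpha\otimes\sigma_\beta$.
The map preserves each of the following three orthogonal parts of $X$.
\begin{itemize}
\item The $(B_{00},t)$ part equals $\frac12(B_{00}+t)$ on the three-dimensional
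symmetric subspace, and $\frac12(B_{00}-3t)$ on the singlet.
\item The $(s,Q)$ part commutes with $F$ and has zero expectation in the singlet,
so the map fixes it.
\item On the $(a,c)$ part, we have
$(\sigma_k\otimes I-I\otimes\sigma_k)F=-\mathrm i\,(\sigma_i\otimes\sigma_j-\sigma_j\otimes\sigma_i)$
for cyclic $(i,j,k)$.
\end{itemize}
So the Hermitian form of $M$ is
\[
 M(B)=\tfrac34|B_{00}+t|^2-\tfrac14|B_{00}-3t|^2+2|s|^2+|Q|^2
   -4\,\mathrm{Im}\textstyle\sum_k\bar a_kc_k,
\]
while
\[
 N(B)=\tfrac{20}9|B_{00}|^2+\tfrac53|t|^2+\tfrac13|B_{00}-t|^2+\tfrac{20}9|s|^2+|Q|^2
   +\tfrac{164}{45}|a|^2+\tfrac{10}9|c|^2.
\]
The comparison is immediate for $s$ and $Q$. For $(a,c)$, it follows from
$\frac{164}{45}\cdot\frac{10}9>4$ and the AM-GM inequality. In the coordinates
$(B_{00},t)$, the forms $N+M$ and $N-M$ have the matrices
\[
 \begin{bmatrix}55/18&7/6\\7/6&1/2\end{bmatrix}
 \qquad\text{and}\qquad
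 \begin{bmatrix}37/18&-11/6\\-11/6&7/2\end{bmatrix},
\]
whose determinants are $\frac16$ and $\frac{23}6$. Both are positive definite.
\end{proof}

\subsection{Removing One Qubit}

In this subsection, all coefficients lie in a real Hilbert space. We need one
inequality for affine functions on the sphere and one for quadratic functions.

\begin{lemma}\label{lem:linear}
If $|b_0+\sum_ix_ib_i|\le1+\ell\cdot x$ for all $x\in S^2$, then
$2|b_0|^2+\sum_{i=1}^3|b_i|^2\le3$.
\end{lemma}
\begin{proof}
Rotate so that $\ell$ is parallel to $e_3$. Averaging the squared hypothesis over
$x=\pm e_1,\pm e_2$ gives $2|b_0|^2+|b_1|^2+|b_2|^2\le2$. The points $x=\pm e_3$ and the
triangle inequality give $|b_3|\le1$.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $p(x)=p_0+\sum_ip_ix_i+\sum_{i,j}Q_{ij}x_ix_j$, with $Q$ symmetric and traceless.
Suppose $|\ell|\le1$ and $|p(x)|\le(1+\ell\cdot x)^2$ on $S^2$. Then
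\[
 T:=\tfrac34|p_0|^2+\tfrac45\textstyle\sum_{i=1}^3|p_i|^2+|Q|^2\le\tfrac{15}2.
\]
\end{lemma}
\begin{proof}
Rotate so that $\ell=\kappa e_3$ with $\kappa\in[0,1]$. We may assume $\kappa<1$: if
$\kappa=1$, apply the result to $\kappa'^2p$ with $\kappa'<1$, and let $\kappa'\to1$. Let
$y=\frac12(1+x_3)$ and $z=1-y$. For $i=1,2$, put
\begin{gather*}
 f_0=p_0+p_3+Q_{33},\qquad f_1=2p_0-4Q_{33},\qquad f_2=p_0-p_3+Q_{33},\\
 u_i=p_i+2Q_{i3},\qquad v_i=p_i-2Q_{i3},\qquad
 R=\tfrac14|Q_{11}-Q_{22}|^2+|Q_{12}|^2.
\end{gather*}
Averaging the squared hypothesis over rotations about $e_3$ gives, for $y\in[0,1]$,
\begin{equation}\label{eq:azimuth}
 |f_0y^2+f_1yz+f_2z^2|^2+2yz\sum_{i=1}^2|u_iy+v_iz|^2+8y^2z^2R
 \le\big((1+\kappa)y+(1-\kappa)z\big)^4.
\end{equation}
For a real symmetric matrix $K$, write $K[f]=\sum_{j,k}K_{jk}\langle f_j,f_k\rangle$.
Since $|Q|^2=\frac32|Q_{33}|^2+2|Q_{13}|^2+2|Q_{23}|^2+2R$, the same variables give
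\begin{gather}
 16T=K_0[f_0,f_1,f_2]+2\sum_{i=1}^2K_1[u_i,v_i]+32R,\label{eq:target}\\
 K_0=\frac15\begin{bmatrix}26&0&-6\\0&5&0\\-6&0&26\end{bmatrix},\qquad
 K_1=\frac15\begin{bmatrix}13&3\\3&13\end{bmatrix}.\notag
\end{gather}

We now apply a linear functional $\Lambda$ to \eqref{eq:azimuth}. It is defined on
polynomials in $y$ of degree at most $4$ by its values $\Lambda_j=\Lambda(y^{4-j}z^j)$.
With $r=\frac{1-\kappa}{1+\kappa}$, take
\begin{gather*}
 \Lambda_1=\frac{13+17r}5,\qquad\Lambda_2=4,\qquad\Lambda_3=\frac{13+17/r}5,\qquad
 X=\frac{\Lambda_1\Lambda_3}3-\frac{26}5,\\
 \Lambda_0=\frac{26}5+\frac{\Lambda_1^2}3+Xr^2,\qquad
 \Lambda_4=\frac{26}5+\frac{\Lambda_3^2}3+\frac X{r^2}.
\end{gather*}
Here $X>0$, because $\Lambda_1\Lambda_3\ge36$. With $\xi=(\Lambda_1,3,\Lambda_3)^\top$ and
$\zeta=(r,0,-1/r)^\top$, we have
\[
 \begin{bmatrix}\Lambda_0&\Lambda_1&\Lambda_2\\\Lambda_1&\Lambda_2&\Lambda_3\\
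 \Lambda_2&\Lambda_3&\Lambda_4\end{bmatrix}=K_0+\tfrac13\xi\xi^\top+X\zeta\zeta^\top,
 \qquad
 \begin{bmatrix}\Lambda_1&\Lambda_2\\\Lambda_2&\Lambda_3\end{bmatrix}
 =K_1+\frac{17}5\begin{bmatrix}r&1\\1&1/r\end{bmatrix}.
\]
So these two matrices dominate $K_0$ and $K_1$, which are PSD. This has two
consequences. By Imported Theorem~\ref{imp:sos}, $\Lambda$ is nonnegative on
polynomials that are nonnegative on $[0,1]$, so it preserves \eqref{eq:azimuth}. By
\eqref{eq:target}, its value on the left side of \eqref{eq:azimuth} is at least $16T$.

It remains to evaluate $\Lambda$ on the right side. Let $\omega=1-\kappa^2$ and
$S=(1+\kappa)^2\Lambda_1+(1-\kappa)^2\Lambda_3=\frac15(52+8\omega)$. The terms $j=0,4$ of
the binomial expansion sum to $\frac{26}5\cdot16\kappa^2+\frac13S^2$. The terms $j=1,3$
sum to $4\omega S$, and the term $j=2$ is $24\omega^2$. Therefore
\[
 16T\le\tfrac{416}5(1-\omega)+\tfrac13S^2+4\omega S+24\omega^2.
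\]
This is a convex function of $\omega\in[0,1]$. It equals $\frac{8944}{75}<120$ at
$\omega=0$ and $120$ at $\omega=1$. Hence $T\le\frac{15}2$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\lambda(x)=\lambda_0+\ell\cdot x$ and $\lambda'(x)=\lambda_0'+\ell'\cdot x$ be
nonnegative on $S^2$. Suppose that
$B(x,x'):=\sum_{\alpha,\beta}\hat x_\alpha\hat x'_\beta B_{\alpha\beta}$ satisfies
$|B(x,x')|\le\lambda(x)\lambda'(x')$ for all $x,x'\in S^2$. Then
$N(B)\le\frac{25}3(\lambda_0\lambda_0')^2$.
\end{lemma}
\begin{proof}
Nonnegativity gives $|\ell|\le\lambda_0$ and $|\ell'|\le\lambda_0'$. If
$\lambda_0\lambda_0'=0$ then $B=0$, so we may rescale to $\lambda_0=\lambda_0'=1$.

Applying Lemma~\ref{lem:linear} in $x$ gives
$\sum_\alpha m_\alpha|\sum_\beta\hat x'_\beta B_{\alpha\beta}|^2\le3\lambda'(x')^2$. Applying
it again in $x'$, to the vectors $(\sqrt{m_\alpha}B_{\alpha\beta})_\alpha$ in the direct sum
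of four copies of the Hilbert space, gives $N_1(B)\le9$. Next,
\[
 B(x,-x)=B_{00}-t+2\textstyle\sum_ia_ix_i-\sum_{i,j}Q_{ij}x_ix_j,
\]
and its norm is at most
$(1+\ell\cdot x)(1-\ell'\cdot x)\le(1+\frac12(\ell-\ell')\cdot x)^2$.
Lemma~\ref{lem:quadratic} gives $N_2(B)\le\frac{15}2$. So
$N(B)\le\frac59\cdot9+\frac49\cdot\frac{15}2=\frac{25}3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:separable}}

\begin{restated}{thm:separable}
If $W$ is block-positive, then $\tr(W^4)\le(\frac{25}{12})^n(\tr W)^4$. Consequently,
$\eps_n\ge1/(1+(\frac{100}3)^{n/4})$.
\end{restated}
\begin{proof}
Call $w\in(\R^4)^{\otimes n}$ positive if
$\langle w,\hat x_1\otimes\cdots\otimes\hat x_n\rangle\ge0$ for all $x_j\in S^2$. The
coefficient tensor of a block-positive matrix is positive, by \eqref{eq:bloch}.
Write $w_0$ for the entry of $w$ at the all-zero index. It is the average of these
inner products, so it is nonnegative. We show by induction on $n$ that all positive
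$w,w'$ satisfy
\begin{equation}\label{eq:induction}
 \langle w\otimes w',N^{\otimes n}(w\otimes w')\rangle\le(\tfrac{25}3)^n(w_0w_0')^2.
\end{equation}
The case $n=0$ is an identity. For $n\ge1$, write $w=\sum_\alpha e_\alpha\otimes w^\alpha$
and $w'=\sum_\beta e_\beta\otimes w'^\beta$. Let $B_{\alpha\beta}=w^\alpha\otimes w'^\beta$,
viewed in the Hilbert space whose inner product is given by $N^{\otimes(n-1)}$. The
left side of \eqref{eq:induction} is then $N(B)$.

For $x\in S^2$, the tensor $\sum_\alpha\hat x_\alpha w^\alpha$ is positive. Its all-zero entry
is a nonnegative affine function $\lambda(x)$ with constant term $w_0$. Define
$\lambda'$ from $w'$ in the same way. The induction hypothesis says that
$|B(x,x')|\le(\frac{25}3)^{(n-1)/2}\lambda(x)\lambda'(x')$, so Lemma~\ref{lem:step} proves
\eqref{eq:induction}.

Taking $w'=w$, so that $w_0=\tr W$, and applying Lemma~\ref{lem:dominate} proves the
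first claim. Now suppose that $\rho_\eps$ is entangled, and let $W$ be a witness
with $\tr W=1$. Then
\[
 0>\tr(W\rho_\eps)\ge\frac{1-\eps}{2^n}-\eps\|W\|_\op
 \ge\frac{1-\eps}{2^n}-\eps\Big(\frac{25}{12}\Big)^{n/4}.
\]
Rearranging gives $\eps>1/(1+(\frac{100}3)^{n/4})$.
\end{proof}

\section{Entangling a State with a Given Spectrum}\label{sec:spectrum}

A thermal state differs from $I/D$ in all of its eigenvalues. To detect this, we
need a witness with many large eigenvalues. We take a random matrix whose partial
traces all vanish. By Lemma~\ref{lem:moment}, such matrices are the hardest for
Kronecker vectors to see. For $\delta\in(0,1]$, let
\[
 s(n,\delta)=(1-\delta^2/2)^{-n}\sqrt{2\ln2+6n\ln(1+2/\delta)}.
\]

\begin{lemma}\label{lem:flat}
For odd $n$ and $\delta\in(0,1]$, there is a nonzero Hermitian $H$, with spectrum
symmetric about zero, such that
$\frac1D\|H\|_1\ge3^{(n-1)/2}\|H\|_\otimes/s(n,\delta)$.
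\end{lemma}
\begin{proof}
Let $H=\sum_{|\mu|=n}g_\mu\sigma_\mu$, with independent random signs $g_\mu$. Since
$\sigma_2\sigma_i^\top\sigma_2=-\sigma_i$ for $i=1,2,3$ and $n$ is odd, $H^\top$ is unitarily
equivalent to $-H$. So the spectrum is symmetric.

By \eqref{eq:bloch}, each $\phi^*H\phi$ is a sum of random signs whose squared
coefficients add up to $1$. The expected maximum absolute value of $K$ such sums is
at most $\sqrt{2\ln(2K)}$. Lemma~\ref{lem:net} then gives
$\E\|H\|_\otimes\le s(n,\delta)$.

Let $Y$ be a uniformly chosen eigenvalue of the random matrix $H$. Then
$\E Y^2=3^n$. In the expansion of $\E Y^4=\frac1D\E\tr(H^4)$, only quadruples of
indices that pair up contribute. There are at most $3\cdot9^n$ of them, and each
contributes at most $1$ in absolute value. By H\"older's inequality,
\[
 \tfrac1D\E\|H\|_1=\E|Y|\ge\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\ge3^{(n-1)/2}.
\]
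Comparing the two expectations shows that some choice of signs works.
\end{proof}

For a state $\rho$ with eigenvalues $r_1\ge\cdots\ge r_D$, define its \emph{spread}
$\Gamma(\rho)=\|\rho-r_{D/2}I\|_1$. We have $\Gamma(\rho)\ge\tr(G\rho)$ for every
traceless Hermitian contraction $G$. Also, $|1-Dr_{D/2}|\le\Gamma(\rho)$, so the
triangle inequality gives $\Gamma(\rho)\ge\frac12\|\rho-I/D\|_1$.

\begin{lemma}\label{lem:align}
If $H$ is Hermitian with spectrum symmetric about zero, then some unitary $U$ has
$\tr(HU\rho U^*)\ge\frac1D\|H\|_1\,\Gamma(\rho)$.
\end{lemma}
\begin{proof}
Let $h_1\ge\cdots\ge h_D$ be the eigenvalues of $H$, and let $U$ match the two
eigenbases in order. Since $\tr H=0$, we get
$\tr(HU\rho U^*)=\sum_ih_i(r_i-r_{D/2})$. On the indices $i\le D/2$, both factors are
nonnegative and nonincreasing, and the $h_i$ have average $\frac1D\|H\|_1$. By
Chebyshev's sum inequality, these indices contribute at least
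$\frac1D\|H\|_1\sum_{i\le D/2}|r_i-r_{D/2}|$. The other half is the same, after
negating both factors.
\end{proof}

Together, the two lemmas show that for odd $n$ and any $\delta\in(0,1]$,
\begin{equation}\label{eq:criterion}
 \Gamma(\rho)>s(n,\delta)\,3^{-(n-1)/2}\quad\Longrightarrow\quad\rho\text{ is entanglable}.
\end{equation}

\begin{restated}{thm:spectrum}
There is a constant $C$ such that, for $n\ge2$, every $n$-qubit state with
$\|\rho-I/D\|_1\ge C\sqrt{n\ln n}\;3^{-n/2}$ is entanglable.
\end{restated}
\begin{proof}
For odd $n$, apply \eqref{eq:criterion} and note that
$s(n,n^{-1/2})=O(\sqrt{n\ln n})$. For even $n$, take $H$ from Lemma~\ref{lem:flat} on
$n-1$ qubits and use $H\otimes I$ in Lemma~\ref{lem:align}. This preserves the symmetry
of the spectrum, the normalized trace norm and the $\|\cdot\|_\otimes$ norm, so it only
changes the constant.
\end{proof}

\section{Counting the Qubits}\label{sec:count}

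\begin{restated}{thm:count}
As $\eta\to0$, we have $\nth(\eta)=2\log_3\frac1\eta+O(\log\log\frac1\eta)$. For all
sufficiently small $\eta$, we have
$5.44\ln\frac1\eta\le\npp(\eta)\le7.43\ln\frac1\eta$. Moreover,
$17\le\nth(\eta_0)\le23$ and $\npp(\eta_0)\le116$.
\end{restated}
\begin{proof}
\emph{Thermal states.} The quantity $\|D\tau_{n,\eta}-I\|_F^2=2^n((1+\eta^2)^n-1)$ is
unitarily invariant. By Imported Theorem~\ref{imp:ball}, $\tau_{n,\eta}$ is not
entanglable when
\[
 (1+\eta^2)^n-1\le\tfrac94\,3^{-n}.
\]
This holds whenever $n\eta^23^n\le1$, and it holds for all $n\le16$ at $\eta_0$. This
gives both lower bounds, as in \cite{GB05}. Conversely, tracing out all but one
qubit shows $\|\tau_{n,\eta}-I/D\|_1\ge\eta$. By Theorem~\ref{thm:spectrum}, the state is
entanglable once $3^{n/2}\eta\ge C\sqrt{n\ln n}$, which gives the asymptotic upper bound.

For $n=23$, let $G$ be the diagonal matrix of the $\pm1$-valued majority function.
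Differentiating a binomial tail in its parameter gives
\[
 \Gamma(\tau_{23,\eta_0})\ge\tr(G\tau_{23,\eta_0})
 =\frac{23}{2^{22}}\binom{22}{11}\int_0^{\eta_0}(1-t^2)^{11}\,dt>1.44\times10^{-4}.
\]
Meanwhile $s(23,0.1)<23.1$, so the threshold in \eqref{eq:criterion} is less than
$23.1/3^{11}<1.31\times10^{-4}$. Hence $\nth(\eta_0)\le23$.

\emph{Pseudo-pure states.} We always have $\eps(n,\eta)\ge n\eta2^{-n}$. By
Theorem~\ref{thm:entangled}, $\eps(n,\eta)>\eps_n$ whenever
\[
 \eta\,(\nu/2)^n>66\ln(1+2\sqrt n).
\]
Since $\ln(\nu/2)=0.134638\ldots>1/7.43$, this holds at
$n=\lfloor7.43\ln\frac1\eta\rfloor$ for all small $\eta$. At $\eta_0$ and $n=116$, the left
side exceeds $227$ and the right side is less than $206$.

Finally, if $n\eta\le1$ then $\eps(n,\eta)\le4n\eta2^{-n}$. By
Theorem~\ref{thm:separable}, $\eps(n,\eta)\le\eps_n$ whenever
$8n\eta(\frac{25}{12})^{n/4}\le1$. Since $4/\ln\frac{25}{12}>5.44$, this covers every
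$n\le5.44\ln\frac1\eta$ once $\eta$ is small enough.
\end{proof}

\section{Conclusion}

We showed that $\Theta(\log\frac1\eta)$ qubits of polarization $\eta$ are necessary and
sufficient for entanglement, and we found the leading constant for thermal states.
Along the way, we showed that neither the GHZ state nor the Frobenius ball gives the
right exponent for the separability of noisy pure states.

The main remaining question is the exact rate of $\eps_n$. Is it $\sqrt{3+\sqrt5}$?
Extending Section~\ref{sec:separable} to $\tr(W^6)$ and beyond may lower our bound of
$2.403$, but we do not know whether this approach converges to the truth.

It would also be useful to make our constructions efficient. Can a circuit of size
polynomial in $n$ entangle a thermal state with $n=(2+o(1))\log_3\frac1\eta$ qubits? Can
one prepare a pure state with $\eps(\psi)\le(2.2)^{-n}$? Lastly, is the
$O(\log\log\frac1\eta)$ uncertainty in $\nth$ reducible to a constant?

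\end{document}
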